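\documentclass[aps,prd,10pt,nofootinbib,amsmath,amssymb]{revtex4-2}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newcommand{\tL}{\tilde\Lambda}
\newcommand{\cT}{\mathcal T}
\newcommand{\cV}{\mathcal V}
\newcommand{\cD}{\mathcal D}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cI}{\mathcal I}

\begin{document}

\title{An exact mode sum for the tidal response of a relativistic star}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the frequency-dependent tidal response of a non-rotating perfect-fluid star in general relativity, defined by matching at the stellar surface, is a known constant plus a convergent sum over a complete set of modes with real frequencies and non-negative weights. The result holds for all multipoles $l\ge2$ of a convectively stable star. It allows for composition gradients and density discontinuities, and it involves no expansion in compactness or frequency. The key step is to write the energy of the polar perturbations as a sum of squares. This also proves that the Schwarzschild criterion is sufficient for linear stability against these perturbations. We obtain an exact oscillator equation for the mode amplitudes, an expression for the tidal energy, two sum rules and a rigorous bound on the error of a truncated mode sum. The quasinormal modes and the scattering amplitude follow from the same sum without approximation.
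\end{abstract}

\maketitle

\section{Introduction and scope}

The tides that two neutron stars raise on each other leave a mark on the gravitational waves from their inspiral. Since GW170817 \cite{GW170817}, this mark has been used to constrain the equation of state of dense matter. Future detectors should also be sensitive to the time dependence of the tide, which carries information about composition gradients and phase transitions. In Newtonian gravity, this dynamical tide is a sum over the star's oscillation modes, each of which behaves as a driven oscillator \cite{Lai,KS,AP}. Neutron stars are, however, relativistic. Their quasinormal modes are damped and do not form a basis, so it is not obvious that any such sum exists \cite{PP}.

Andersson \emph{et al.} \cite{ACGG} avoided the issue by matching the interior perturbations to an exterior solution truncated at order $(\omega r)^2$, building on \cite{LMI}. They also assembled a mode sum from the residues of the resulting Love number, and found it accurate to better than one percent for one stellar model. As they stressed, this last step was phenomenological. It came with no completeness argument, no equation for the mode amplitudes and no expression for the energy.

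Several other approaches are now available. Hegade \emph{et al.} \cite{Hegade1,Hegade2} derive oscillator equations by matching to a post-Newtonian environment, taking the completeness of the modes as an assumption. The response has been matched to worldline effective field theory \cite{CDS,MR,SGA,Apostolidis,Saketh,GS}, and sums of oscillators are found to approximate the numerical results very well \cite{CDS,Saketh,GS}. Miao \emph{et al.} \cite{Miao} decompose the response into quasinormal modes and branch-cut continua, using a complex bilinear form.

The work closest to ours is that of McLoughlin and Solon \cite{MS}. They separate tide and response using the static exterior solutions at the surface, and call a body \emph{lossless} if its surface impedance is a sum over real poles with positive weights. From this property they derive bounds on Love numbers and quasinormal modes. They establish the property for the axial perturbations of a fluid star. For the polar perturbations, which carry the tide of main interest, they check the two lowest poles numerically for 22 stellar models.

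There is a reason why the polar case is harder. Showing that all mode frequencies are real amounts to showing that the star is stable. In Newtonian gravity, the Schwarzschild criterion guarantees non-radial stability \cite{Lebovitz,LWZ}. In general relativity there are variational principles \cite{DI,PSW} and a sufficient condition that can be examined model by model \cite{Moncrief}. As far as we know, there has been no general proof (see the remarks in \cite{KR,Lam}).

In this paper we close both gaps. Under the mild assumptions listed in Sec.~\ref{sec:setup}, and for each $l\ge2$, we show that:
\begin{enumerate}
\item[(i)] the star is linearly stable to polar perturbations if and only if it satisfies the Schwarzschild criterion;
\item[(ii)] a stable star has a complete, orthogonal set of interior modes with real frequencies, and their amplitudes obey the oscillator equation \eqref{osc};
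\item[(iii)] the Love number is given exactly by the mode sum \eqref{main}, which reproduces the usual static value and whose truncation error is bounded by \eqref{error};
\item[(iv)] the same sum determines the quasinormal modes and the scattering amplitude, through \eqref{qnm} and \eqref{scatter}.
\end{enumerate}
The treatment is analytic throughout. It concerns the linear response of a single star, and we do not address the evolution of the binary orbit. We use units with $G=c=1$ and a time dependence $e^{i\omega t}$.

\section{Motivation: The Newtonian mode sum}

It helps to recall why the Newtonian construction works. Outside a star of mass $M$ and radius $R$, the perturbed potential of the star, $\delta\Phi$, and the tidal potential, $\chi$, add up to
\begin{equation}
2(\delta\Phi+\chi)=\left[A\left(\frac Rr\right)^{l+1}+B\left(\frac rR\right)^l\right]Y_l^m ,
\end{equation}
and the Love number is $k_l=A/2B$. The free modes are the solutions with $B=0$. We label them by $\alpha$, normalise their displacements by $\int\rho|\boldsymbol\xi_\alpha|^2d^3x=MR^2$ and write their mass multipole moments as $MR^l\tilde Q_\alpha$. The amplitudes in $\boldsymbol\xi=\sum a_\alpha\boldsymbol\xi_\alpha$ then satisfy \cite{Lai,AP}
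\begin{equation}
\ddot a_\alpha+\omega_\alpha^2a_\alpha=-\frac{\tilde Q_\alpha}{2R^2}B ,
\qquad\mbox{so that}\qquad
k_l=\frac{2\pi}{2l+1}\sum_\alpha\frac{\tilde Q_\alpha^2}{\tilde\omega_\alpha^2-\tilde\omega^2},
\label{newt}
\end{equation}
where $\tilde\omega^2=\omega^2R^3/M$.

Three facts lie behind this result. First, the equations are symmetric with respect to a positive norm, the kinetic energy. Second, the potential energy is non-negative. Third, $B$ is a combination of the potential and its derivative at the surface, with real coefficients that do not depend on frequency. This makes $B=0$ a self-adjoint boundary condition.

None of these facts requires the absence of radiation far from the star. They concern only the interior and its boundary. The same observation underlies the $R$-matrix theory of nuclear reactions \cite{WE}, in which an open system is described by the real eigenstates of a finite inner region. Our task is to establish the three facts for a relativistic star.

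\section{The relativistic perturbation problem}

\subsection{The star and its perturbations}
\label{sec:setup}

The background is a solution of the Tolman-Oppenheimer-Volkoff (TOV) equations,
\begin{equation}
ds^2=-N^2dt^2+f^{-1}dr^2+r^2d\Omega^2,\qquad f=1-\frac{2m(r)}r>0,
\end{equation}
with $N^2=f$ outside the star. The pressure $p$ is positive for $r<R$ and vanishes at $r=R$. We assume that the energy density $\varepsilon$ is positive and non-increasing inside the star. It is piecewise $C^1$ on $[0,R)$, with finitely many interfaces at which it may jump, and it need not vanish at the surface. The perturbations are adiabatic, with Lagrangian variations related by $\Delta p/p=\Gamma_1\Delta\varepsilon/(\varepsilon+p)$. The index $\Gamma_1$ is piecewise continuous and bounded below by a positive constant, and $\Gamma_1p$ is bounded. All background quantities are smooth near the centre. No restriction is placed on the compactness.

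Let $L=l(l+1)$ and $n=(L-2)/2$, with $l\ge2$. We introduce the dimensionless functions
\begin{equation}
x=\frac{rN'}N=\frac{m+4\pi r^3p}{rf},\qquad w=4\pi r^2(\varepsilon+p),\qquad s=-4\pi r^3\varepsilon',\qquad\gamma=4\pi r^2\Gamma_1p ,
\end{equation}
along with
\begin{gather}
\Lambda=2n+\frac{6m}r+8\pi r^2p=L-2f(1-x),\label{Lam}\\
\mu=\frac{6m}r-8\pi r^2\varepsilon,\qquad\tL=\Lambda-2w=2n+\mu,\qquad\kappa=x(1+x)+\frac{\Lambda-2n}{2f}.\label{defs}
\end{gather}
The local density never exceeds the mean density inside radius $r$. Hence $\mu\ge0$ and $\Lambda\ge\tL\ge2n>0$. The TOV equations give
\begin{equation}
\begin{gathered}
rf'=2(fx-w),\qquad rw'=(2-x)w-s,\qquad rx'=2x(1-x)+\frac{2xw-\mu}{2f},\\
r\Lambda'=2n-\Lambda+2(3-x)w,\qquad r\tL'=r\mu'=2s-\mu .
\end{gathered}
\label{tov}
\end{equation}
The Schwarzschild criterion for convective stability reads
\begin{equation}
\sigma\equiv s-\frac{xw^2}\gamma\ge0 .
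\label{schw}
\end{equation}
It says that $\Gamma_1$ is no smaller than the index of the background. A barotropic star has $\sigma=0$.

In Regge-Wheeler gauge, the polar perturbations are
\begin{gather}
h_{ab}dx^adx^b=-\left[N^2H_0dt^2+2i\omega rH_1dt\,dr+f^{-1}H_0dr^2+r^2Kd\Omega^2\right]Y_l^me^{i\omega t},\\
(\xi^r,\xi^\theta,\xi^\varphi)=\left(W,\ \frac Vr\partial_\theta,\ \frac V{r\sin^2\theta}\partial_\varphi\right)Y_l^me^{i\omega t}.
\end{gather}
We work with the rescaled variables
\begin{equation}
F=\frac{rH_0}2,\qquad J=\frac{frH_1}2,\qquad U=-\frac{rK}2,\qquad P=4\pi r^3\Delta p\equiv-\gamma\Theta,\qquad\hat\omega=\frac{\omega r}N .
\end{equation}
The linearised Einstein and fluid equations \cite{TC} are equivalent to the system of Detweiler and Lindblom \cite{DL}. In our notation\footnote{The variables $(H_0,H_1,K,W,V,X)$ of \cite{DL} equal $r^{-l}(H_0,H_1,K,rW/\sqrt f,-rV,-N\Delta p)$ here. We have used \eqref{tov} to evaluate the background derivatives.} it consists of four differential equations,
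\begin{align}
rJ'&=-\frac wfJ+F-U+2wV,\label{dJ}\\
rU'&=xU-F-\frac L{2f}J+\frac wfW,\label{dU}\\
rW'&=\Theta-\left(2-x+\frac wf\right)W+LV+F-2U,\label{dW}\\
rP'&=(3-x)P+w\left[\left(\kappa+\frac{\hat\omega^2}f\right)W-LxV-(1-x)F-(1-3x)U-\frac{L+2\hat\omega^2}{2f}J\right],\label{dP}
\end{align}
and two algebraic relations,
\begin{align}
\hat\omega^2V&=\frac Pw+xW+F,\label{aV}\\
\Lambda F&=-2P-(Lx-2\hat\omega^2)J-2\left[n-\hat\omega^2+fx(1-x)\right]U.\label{aF}
\end{align}
The solution must be regular at the centre and bounded at the surface, where $P=0$. The functions $J$ and $U$ are continuous everywhere. We take $W$ and $P$ to be continuous at an interface, which means that no matter crosses it during an oscillation.

\subsection{Kinetic and potential energy}

The natural norm for these equations contains metric terms of either sign \cite{DI}. One can do better by working with unconstrained variables, an idea that goes back to Moncrief \cite{Moncrief}. We choose
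\begin{equation}
\Psi=\frac L\Lambda(U+J),\qquad\xi=W+U-\Psi,\qquad\eta=V-\frac2L\Psi .
\label{vars}
\end{equation}
This change of variables is invertible and does not involve $\omega$. The function $\Psi$ is continuous everywhere. In vacuum it equals $-(L/4)\,r^2(K-fH_1)/(nr+3M)$, a constant multiple of the Zerilli function \cite{Zerilli}.

With the help of \eqref{Lam}, the relation \eqref{aF} becomes
\begin{equation}
F=x(U-\Psi)-\frac2\Lambda(P+nU)+\frac{2\hat\omega^2}L\Psi .
\label{Fnew}
\end{equation}
Next we add \eqref{dJ} and \eqref{dU}, and use \eqref{tov} for $\Lambda'$. This gives
\begin{equation}
r\Psi'=\frac L{2f}(U-\Psi)+\frac{\Lambda-2n}\Lambda\Psi+\frac{Lw}{f\Lambda}(\xi+2f\eta).
\label{A}
\end{equation}
Inserting \eqref{dU} and \eqref{A} into \eqref{dW}, we find
\begin{equation}
\Theta=r\xi'+(2-x)\xi-L\eta-\frac{2n}\Lambda\Psi+\frac{Lw}{f\Lambda}(\xi+2f\eta).
\label{B}
\end{equation}
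Finally, eliminating $F$ from \eqref{dU}, \eqref{dP} and \eqref{aV} leads to
\begin{align}
rU'&=\frac{L-2w}{2f}U+\frac2\Lambda(P+nU)+\left(x-\frac\tL{2f}\right)\Psi+\frac wf\xi-\frac{2\hat\omega^2}L\Psi,\label{E1}\\
rP'&=(3-x)P+w\left[\frac{2(1-x)}\Lambda(P+nU)+\frac nf(U-\Psi)+\kappa\xi-Lx\eta+\frac{\hat\omega^2}f\xi\right],\label{E2}\\
\hat\omega^2\eta&=\frac Pw+x\xi-\frac2\Lambda(P+nU).\label{E3}
\end{align}
Each step is reversible, so \eqref{Fnew}--\eqref{E3} are equivalent to the original system.

We now regard $y=(\Psi,\xi,\eta)$ as a set of freely specifiable functions. Equations \eqref{A} and \eqref{B} \emph{define} $U$ and $\Theta$, and \eqref{E1}--\eqref{E3} are the equations of motion. They follow from the two quadratic forms
\begin{align}
\cT[y]&=\int\frac{\tau\,dr}{N\sqrt f},&\tau&=\frac{2n}L\Psi^2+\frac wf\xi^2+Lw\eta^2,\label{T}\\
\cV[y]&=\int\frac{Nv\,dr}{r^2\sqrt f},&v&=\gamma\Theta^2+\frac n{2f}\left[LU^2+(2fx-\tL)\Psi^2+4w\Psi\xi\right]+w\left(2Lx\xi\eta-\kappa\xi^2\right).\label{V}
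\end{align}
We write quadratic expressions for real fields, and denote the associated Hermitian forms by $\cT(y_1,y)$, $v(y_1,y)$ and so on.

To verify the claim, we define for any function $h$
\begin{equation}
\cD h\equiv\frac{r^2\sqrt f}N\left(\frac{Nh}{r\sqrt f}\right)'=rh'+\left(\frac wf-1\right)h ,
\end{equation}
so that a term $\cD h$ in $v$ integrates to a boundary term. Consider the relation
\begin{equation}
\cD\left(n\Psi_1^*U-\xi_1^*P\right)=v(y_1,y)-\hat\omega^2\tau(y_1,y).
\label{green}
\end{equation}
Expand the left-hand side, and remove $\Psi_1'$ and $\xi_1'$ using \eqref{A} and \eqref{B}. The terms in $U_1$ and $\Theta_1$ agree identically. The coefficients of $\Psi_1$, $\xi_1$ and $\eta_1$ agree precisely when \eqref{E1}, \eqref{E2} and \eqref{E3} hold, respectively. For the second of these one needs $L/(f\Lambda)=1/f+2(1-x)/\Lambda$, which is \eqref{Lam}. Thus $y$ is a solution if and only if \eqref{green} holds for every $y_1$.

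The problem is therefore symmetric with respect to the manifestly positive norm $\cT$, in line with the general result on kinetic energy in \cite{PSW}. In the time domain $\omega^2$ is replaced by $-\partial_t^2$, and the conserved energy (for a real, normalised harmonic) is
\begin{equation}
E=\frac1{8\pi}\left(\cT[\dot y]+\cV[y]\right),
\label{energy}
\end{equation}
with the integrals taken over all $r$. The prefactor gives the fluid its usual kinetic energy in the Newtonian limit.

\subsection{Positive energy and stability}
\label{sec:stab}

The sign of $\cV$ is not evident from \eqref{V}. In order to settle it we introduce
\begin{equation}
Z=\Psi-\frac{2w}\tL\xi,\qquad q=\frac{x\tL}{\mu+x\tL},\qquad S=\frac1\tL\left(\Lambda\xi-\frac{2nq}xZ\right),
\end{equation}
noting that $0<q\le1$. The choice of $q$ is guided by the static problem. There it makes $U-qZ$ proportional to $H_0-K$, the combination used by Hartle \cite{Hartle}. The central identity of this paper, derived in Appendix~\ref{app:algebra}, is
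\begin{equation}
v=\gamma\left(\Theta-\frac{xw}\gamma S\right)^2+x\sigma S^2+\frac{nL}{2f}(U-qZ)^2+2nq^2Z^2+\cD\cB ,
\label{squares}
\end{equation}
where
\begin{equation}
\cB=\frac{xw\Lambda}\tL\xi^2+nqZ^2 .
\end{equation}
It holds for \emph{any} $y$, between interfaces and in vacuum. Let $v_+$ denote the first four terms on the right-hand side. They are all non-negative when \eqref{schw} holds, and we assume for now that it does.

It remains to control the boundary terms. We consider fields with finite energy, as defined in Appendix~\ref{app:operator}, where we show that $\cB/r\to0$ at the centre. At an interface $\Lambda$, $x$, $\Psi$ and $\xi$ are continuous, while $w$ drops. Holding the first four quantities fixed, we have $\partial_w\tL=-2$, $\partial_wZ=-2\Lambda\xi/\tL^2$ and $\partial_wq=4nq^2/(x\tL^2)$. It follows that
\begin{equation}
\frac{\partial\cB}{\partial w}=xS^2\ge0 .
\label{mono}
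\end{equation}
Each interface contributes a positive multiple of $\cB(r^-)-\cB(r^+)$ to the integral of \eqref{squares}, and this is non-negative by \eqref{mono}. To deal with the surface we integrate up to some $r_1<R$, use \eqref{mono} to bound $\cB(r_1)$ below by its value for $w=0$, and let $r_1\to R$. The result is
\begin{equation}
\int_0^R\frac{Nv\,dr}{r^2\sqrt f}\ge\int_0^R\frac{Nv_+dr}{r^2\sqrt f}+\frac{nq_R}R|\Psi(R)|^2,
\label{inside}
\end{equation}
where $q_R$ is the value of $q$ just outside the star. In the exterior, where $Z=\Psi$, the same identity gives
\begin{equation}
\int_R^\infty\frac{v\,dr}{r^2}=\int_R^\infty\frac{v_+dr}{r^2}-\frac{nq_R}R|\Psi(R)|^2 .
\label{outside}
\end{equation}
The surface terms cancel in the sum, and we conclude that $\cV[y]\ge0$.

Stability follows. A growing mode has $\mathrm{Im}\,\omega<0$, so its outgoing wave decays exponentially with distance. Integrating \eqref{green} with $y_1=y$ would then give $\omega^2=\cV[y]/\cT[y]\ge0$, which is a contradiction. In fact we need not restrict ourselves to modes. The evolution takes the form $\ddot y=-\mathsf Ay$, where $\mathsf A$ is the self-adjoint operator associated with $\cV$ (see Appendix~\ref{app:operator}). The conserved energy \eqref{energy} bounds $\cT[\dot y]$ for all time, so the norm of a finite-energy solution grows at most linearly.

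The converse is the familiar convective instability, and it is easily recovered. Suppose that $\sigma<0$ on an interval free of interfaces, and take a smooth $\xi$ supported there. Choose $\Psi$ such that $Z=0$, and choose $\eta$ such that $\Theta=(s/w+\lambda)S$ with $\lambda$ a constant. The latter is possible because the coefficient of $\eta$ in \eqref{B} is $-L\tL/\Lambda\ne0$. Equation \eqref{Zeq} then gives $U=4fw\lambda S/(L\tL)$, and
\begin{equation}
v_+=\frac{\gamma\sigma}{w^2}(s+2\lambda w)S^2+\mathcal O(\lambda^2).
\end{equation}
Hence $\cV[y]<0$ for small $\lambda>0$. The operator $\mathsf A$ has negative spectrum, and there are exponentially growing solutions.

This proves statement (i). \emph{For each $l\ge2$, the Schwarzschild criterion is necessary and sufficient for the absence of exponentially growing polar perturbations.} We assume \eqref{schw} from now on.

\section{The relativistic mode sum}

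\subsection{Static tide}
\label{sec:static}

The usual static Love number \cite{Hinderer} is obtained from the $r\theta$ and $rr$ components of the time-independent Einstein equations, with $\delta p=-(\varepsilon+p)H_0/2$. In our variables these are
\begin{equation}
r(F+U)'=U+(1-2x)F,\qquad2fx\,(rU'-U+F)=\tL F+2nU,
\label{static}
\end{equation}
with $F$ and $U$ continuous. They do not involve $\Gamma_1$. We show in Appendix~\ref{app:algebra} that any solution of \eqref{static} gives a solution of \eqref{A}--\eqref{E3} with $\omega=0$, once we set
\begin{equation}
P=\Theta=0,\qquad x\Psi=xU-F-\frac{2n}\Lambda U,\qquad x\Lambda\xi=2nU,\qquad Lx\eta=\left(\kappa+\frac{Lx}{2f}\right)\xi-\frac nf\Psi .
\label{eqtide}
\end{equation}
The regular solution has $F=\mathcal O(r^{l+1})$ and, by the first of \eqref{static}, $F+U=\mathcal O(r^{l+3})$. Therefore $\Psi=\mathcal O(r^{l+1})$ and $\xi,\eta=\mathcal O(r^{l-1})$ at the centre. All variables are bounded up to the surface, so the solution has finite energy inside the star. We call it the equilibrium tide, $y_\mathrm{eq}$.

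In vacuum, $H_0$ is a combination of the Legendre functions $P_l^2(r/M-1)$ and $Q_l^2(r/M-1)$ \cite{Hinderer}. Let $(\Psi_+,U_+)$ and $(\Psi_-,U_-)$ be the corresponding solutions, normalised such that $H_0\simeq(r/R)^l$ and $H_0\simeq(R/r)^{l+1}$ at large $r$. In that region \eqref{Fnew} and \eqref{A} give $U\simeq-rH_0/2$ and
\begin{equation}
\Psi_+\simeq\frac l{l+2}U_+,\qquad\Psi_-\simeq\frac{l+1}{l-1}U_- .
\label{asym}
\end{equation}
By \eqref{green} the Wronskian of the two solutions is constant, and \eqref{asym} fixes its value:
\begin{equation}
\frac nr\left(\Psi_-U_+-\Psi_+U_-\right)=\frac{(2l+1)R}4 .
\label{wronsk}
\end{equation}

We need one more property of the decaying solution. According to \eqref{green}, the left-hand side of \eqref{outside} equals $-n\Psi_-U_-/R$ for this solution, while the integral on the right is strictly positive. It follows that $\Psi_-(R)\neq0$ and that
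\begin{equation}
\beta\equiv\frac nR\left[q_R-\frac{U_-(R)}{\Psi_-(R)}\right]>0 .
\label{beta}
\end{equation}

\subsection{Surface boundary conditions}

Now take an interior solution at an arbitrary frequency. We define the amplitudes $A$ and $B$, and the Love number, by
\begin{equation}
\begin{pmatrix}\Psi\\U\end{pmatrix}=A\begin{pmatrix}\Psi_-\\U_-\end{pmatrix}+B\begin{pmatrix}\Psi_+\\U_+\end{pmatrix}\quad\mbox{at }r=R,\qquad\quad k_l(\omega)=\frac A{2B}.
\label{match}
\end{equation}
This is the ``surface scheme'' of \cite{MS}. It is a choice of basis for the surface data, and it does not assume that the exterior is static. It agrees with the standard definitions for a static tide and in Newtonian gravity.

Let $\cT_R$ be the integral \eqref{T} restricted to the star, and define
\begin{equation}
\cV_R[y]=\int_0^R\frac{Nv\,dr}{r^2\sqrt f}-\frac nR\frac{U_-(R)}{\Psi_-(R)}|\Psi(R)|^2 .
\end{equation}
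The last term is the energy of the static, decaying continuation of the field outside the star. From \eqref{inside} and \eqref{beta} we have
\begin{equation}
\cV_R[y]\ge\int_0^R\frac{Nv_+dr}{r^2\sqrt f}+\beta|\Psi(R)|^2 .
\label{coercive}
\end{equation}
We now integrate \eqref{green} over the star and use \eqref{wronsk} and \eqref{match}. The interior problem becomes
\begin{equation}
\cV_R(y_1,y)-\omega^2\cT_R(y_1,y)=\frac{(2l+1)R}4\,\frac{\Psi_1^*(R)}{\Psi_-(R)}\,B\qquad\mbox{for all }y_1\in\cE,
\label{weak}
\end{equation}
where $\cE$ is the space of finite-energy fields. The environment enters only through the single number $B$.

The modes are the solutions with $B=0$. In Appendix~\ref{app:operator} we prove that they are the eigenfunctions of a self-adjoint operator, and that the spectrum of this operator consists of eigenvalues $\omega_\alpha^2$ which can accumulate only at zero (as g-modes do) and at infinity. The modes $y_\alpha$ therefore form a complete orthogonal set. We take them to be real, with
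\begin{equation}
\cT_R(y_\alpha,y_{\alpha'})=4\pi MR^2\delta_{\alpha\alpha'},
\end{equation}
which matches the Newtonian normalisation. The expansion $y=\sum a_\alpha y_\alpha$ of any $y\in\cE$ converges in the energy norm. In particular, we may evaluate $\Psi(R)$ term by term.

The inequality \eqref{coercive} shows that $\omega_\alpha^2\ge0$. It also shows that a mode with zero frequency has $\Psi_\alpha(R)=0$, so that it does not couple to the tide. If $\sigma>0$ almost everywhere there are no such modes, because $v_+=0$ then forces $Z=S=\Theta=0$ and hence $y=0$.

\subsection{The tidal response function}

For a mode, the amplitude $A$ equals $\Psi_\alpha(R)/\Psi_-(R)$. We express it as a dimensionless multipole moment with the same factor as in Newtonian gravity,
\begin{equation}
\tilde Q_\alpha=-\frac{(2l+1)R}{8\pi M}\,\frac{\Psi_\alpha(R)}{\Psi_-(R)} .
\label{Qdef}
\end{equation}
Setting $y_1=y_\alpha$ in \eqref{weak} gives $(\omega_\alpha^2-\omega^2)a_\alpha=-\tilde Q_\alpha B/2R^2$. Neither \eqref{vars} nor \eqref{match} involves the frequency, so the same projection can be made in the time domain, where it reads
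\begin{equation}
\ddot a_\alpha+\omega_\alpha^2a_\alpha=-\frac{\tilde Q_\alpha}{2R^2}B(t).
\label{osc}
\end{equation}
The energy stored in the tide, and the rate at which it changes, are
\begin{equation}
E_R=\frac{\cT_R[\dot y]+\cV_R[y]}{8\pi}=\frac{MR^2}2\sum_\alpha\left(\dot a_\alpha^2+\omega_\alpha^2a_\alpha^2\right),\qquad\dot E_R=-\frac{MB}2\sum_\alpha\tilde Q_\alpha\dot a_\alpha .
\end{equation}

The first row of \eqref{match} can be written
\begin{equation}
\frac{\Psi(R)}{\Psi_-(R)}=2B\left(k_l-k_l^\infty\right),\qquad k_l^\infty\equiv-\frac{\Psi_+(R)}{2\Psi_-(R)} .
\label{kinf}
\end{equation}
Inserting the mode expansion on the left, we arrive at our main result,
\begin{equation}
k_l(\omega)=k_l^\infty+\frac{2\pi}{2l+1}\sum_\alpha\frac{\tilde Q_\alpha^2}{\tilde\omega_\alpha^2-\tilde\omega^2}.
\label{main}
\end{equation}
Here and below, sums run over the modes with $\omega_\alpha>0$. Since $\Psi(R)$ is a bounded functional on $\cE$, Bessel's inequality shows that $\sum\tilde Q_\alpha^2/(1+\tilde\omega_\alpha^2)$ is finite. The mode expansion therefore supplies the unique solution of \eqref{weak}, and \emph{the sum \eqref{main} converges absolutely to the exact Love number for every complex $\omega^2$ outside the spectrum}.

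The only difference in form from \eqref{newt} is the constant $k_l^\infty$. It depends on $l$ and $M/R$ alone, and it is the Love number of the ``infinitely stiff surface'' of \cite{MS}. It appears because the basis contains standing gravitational waves as well as fluid modes. We can see this by considering an empty sphere in flat space, for which $\Psi=rj_l(\omega r)$. In this case \eqref{asym} is exact, and \eqref{match} gives
\begin{equation}
k_l^\infty=-\frac{l(l-1)}{2(l+1)(l+2)},\qquad k_l=k_l^\infty\left[1-\frac{(2l+1)j_l(\omega R)}{\omega R\,j_{l-1}(\omega R)}\right].
\end{equation}
The poles lie at frequencies of order $1/R$ and above. For $\omega R\ll1$ their contributions add up to cancel the constant, as they should.

\subsection{Sum rules and truncation error}

The equilibrium tide satisfies \eqref{weak} with $\omega=0$. It must have $B\neq0$, since otherwise \eqref{coercive} would give $\Psi(R)=0$, hence $U(R)=0$, and the solution would be trivial. We normalise it to $B=1$. Its expansion coefficients are then $-\tilde Q_\alpha/(2R^2\omega_\alpha^2)$, which means that
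\begin{equation}
\tilde Q_\alpha=-\frac{\omega_\alpha^2}{2\pi M}\,\cT_R(y_\alpha,y_\mathrm{eq}).
\end{equation}
Thus the multipole moment of a mode is also an overlap integral, just as in Newtonian theory. We did not have to split the interior metric into a tidal part and a self-field.

Evaluating the expansion of $y_\mathrm{eq}$ at the surface, and taking its norm, we obtain two sum rules:
\begin{align}
\frac{2\pi}{2l+1}\sum_\alpha\frac{\tilde Q_\alpha^2}{\tilde\omega_\alpha^2}&=k_l^\mathrm{eq}-k_l^\infty,\label{sum1}\\
\frac{2\pi}{2l+1}\sum_\alpha\frac{\tilde Q_\alpha^2}{\tilde\omega_\alpha^4}&\le\cI\equiv\frac{2M}{(2l+1)R^4}\,\cT_R[y_\mathrm{eq}].\label{sum2}
\end{align}
Here $k_l^\mathrm{eq}$ is the usual static Love number. The second relation is an equality if $y_\mathrm{eq}$ is orthogonal to the zero-frequency modes, and in particular if $\sigma>0$ almost everywhere. Both right-hand sides follow from a static calculation and are independent of $\Gamma_1$.

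By dominated convergence, \eqref{sum1} shows that $k_l(\omega)\to k_l^\mathrm{eq}$ as $\omega\to0$ along any ray off the real axis. The restriction is needed because g-mode poles may accumulate at the origin.

We can check the normalisation against a uniform, incompressible Newtonian star, for which only the f-mode contributes. In that case $k_l^\mathrm{eq}=3/[4(l-1)]$ and $\xi=l\eta=-(1+2k_l^\mathrm{eq})(R^2/2M)(r/R)^{l-1}$. This gives $\cI=3(2l+1)/[8l(l-1)^2]$. The ratio $k_l^\mathrm{eq}/\cI=2l(l-1)/(2l+1)$ is the known value of $\tilde\omega^2$ for the f-mode.

The second sum rule tells us how much is lost by keeping only a few modes. Let $\cI_\alpha$ be the individual terms on the left of \eqref{sum2}. Subtracting \eqref{sum1} from \eqref{main}, we have
\begin{equation}
k_l(\omega)=k_l^\mathrm{eq}+\tilde\omega^2\sum_\alpha\frac{\cI_\alpha\,\omega_\alpha^2}{\omega_\alpha^2-\omega^2}.
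\label{subtracted}
\end{equation}
Suppose that we keep the finitely many modes in a band $0<\omega_a<\omega_\alpha<\omega_b$, and call the result $k_l^\mathrm{band}$. The total weight of the omitted modes is at most $\mathcal R=\cI-\sum_\mathrm{kept}\cI_\alpha$. For real $\omega$ in the band, we can bound the factor $\omega_\alpha^2/(\omega_\alpha^2-\omega^2)$ in each omitted term by its values at the two edges. This gives
\begin{equation}
-\frac{\omega_a^2}{\omega^2-\omega_a^2}\,\tilde\omega^2\mathcal R\ \le\ k_l(\omega)-k_l^\mathrm{band}(\omega)\ \le\ \frac{\omega_b^2}{\omega_b^2-\omega^2}\,\tilde\omega^2\mathcal R .
\label{error}
\end{equation}
The bound involves only the retained modes and the static tide, and it stays finite at the resonances. Whenever \eqref{sum2} is an equality, $\mathcal R\to0$ as the band is widened.

\subsection{Gravitational-wave damping and scattering}

The amplitude $B$ includes the star's own radiation-reaction field. To separate this from the external driving, we attach the exact exterior solution. Let $r_*$ be the tortoise coordinate. In vacuum, \eqref{A} says that $nU/r$ equals $(2n/L)\,d\Psi/dr_*$ plus a frequency-independent multiple of $\Psi$. Using \eqref{wronsk} and \eqref{match}, we then have
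\begin{equation}
B=R_0\frac d{dr_*}\left(\frac\Psi{\Psi_-}\right)_{r=R},\qquad R_0=\frac{8n\Psi_-(R)^2}{L(2l+1)R},
\label{Bder}
\end{equation}
with the derivative taken outside the star. Let $\Psi_\mathrm{out}$ and $\Psi_\mathrm{in}$ be the solutions of the Zerilli equation that behave as $e^{\mp i\omega r_*}$ at infinity, and write $\Psi=C_\mathrm{out}\Psi_\mathrm{out}+C_\mathrm{in}\Psi_\mathrm{in}$. We define
\begin{equation}
\Pi(\omega)=R_0\frac d{dr_*}\ln\left(\frac{\Psi_\mathrm{out}}{\Psi_-}\right)_{r=R},
\end{equation}
which depends on the star only through $M$ and $R$. The combination $B_\mathrm{ext}=B-\Pi\,\Psi(R)/\Psi_-(R)$ vanishes for a purely outgoing wave. It is therefore proportional to $C_\mathrm{in}$, and it represents the external driving. The amplitude equation becomes
\begin{equation}
\left(\tilde\omega_\alpha^2-\tilde\omega^2\right)a_\alpha-\frac{4\pi}{2l+1}\Pi(\omega)\,\tilde Q_\alpha\sum_{\alpha'}\tilde Q_{\alpha'}a_{\alpha'}=-\frac R{2M}\tilde Q_\alpha B_\mathrm{ext}.
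\label{damped}
\end{equation}
All effects of wave propagation outside the star, including the tails, are contained in the one function $\Pi$.

The quasinormal modes have $B_\mathrm{ext}=0$. By \eqref{kinf}, their frequencies (away from the poles of $\Pi$ and $k_l$) are the roots of
\begin{equation}
2\,\Pi(\omega)\left[k_l(\omega)-k_l^\infty\right]=1 .
\label{qnm}
\end{equation}
For real $\omega$ we have $\Psi_\mathrm{in}=\Psi_\mathrm{out}^*$, so \eqref{Bder} gives $B\Psi_-=C_\mathrm{out}\Pi\Psi_\mathrm{out}+C_\mathrm{in}\Pi^*\Psi_\mathrm{out}^*$ at the surface. Inserting this into \eqref{kinf}, we find the scattering amplitude
\begin{equation}
\frac{C_\mathrm{out}}{C_\mathrm{in}}=-\frac{\Psi_\mathrm{out}^*(R)}{\Psi_\mathrm{out}(R)}\;\frac{1-2\Pi^*\left(k_l-k_l^\infty\right)}{1-2\Pi\left(k_l-k_l^\infty\right)} .
\label{scatter}
\end{equation}
These relations have the standard $R$-matrix form \cite{WE}. Combined with \eqref{main}, they express the observables exactly in terms of the real numbers $\omega_\alpha$ and $\tilde Q_\alpha$.

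As a final check, the constant Wronskian of $\Psi_\mathrm{out}$ and its conjugate gives $\mathrm{Im}\,\Pi=-\omega R_0/|\Psi_\mathrm{out}(R)|^2$ for real $\omega$. For $l=2$, weak fields and $\omega R\ll1$, we have $R_0\approx6R/5$ and $|\Psi_\mathrm{out}(R)|\approx3/(\omega R)^2$. Treating $\Pi$ as a small perturbation in \eqref{damped} then leads to
\begin{equation}
\frac{\mathrm{Im}\,\omega}{\omega_\alpha}\approx\frac{4\pi}{75}\,\frac{\tilde Q_\alpha^2}{\tilde\omega_\alpha^2}\,(\omega_\alpha R)^5,
\end{equation}
which is the damping rate given by the quadrupole formula.

\section{Concluding remarks}

We have shown that the Newtonian picture of the dynamical tide, a complete set of driven oscillators with positive energy, holds exactly for a relativistic fluid star. There is no conflict with the incompleteness of the quasinormal modes \cite{Miao}. Our modes belong to the interior, and the branch cuts associated with the exterior reside in $\Pi$ and $\Psi_\mathrm{out}$. The result supplies the completeness, amplitude equation and energy that were left open in \cite{ACGG}, and it does so without the near-zone expansion.

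It also establishes the hypothesis of \cite{MS} for polar tides. According to \eqref{kinf} and \eqref{Bder}, their surface impedance $-d\ln\Psi/dr_*$ equals a real constant minus $1/[2R_0(k_l-k_l^\infty)]$. By \eqref{main} and \eqref{sum1}, this function maps the upper half of the $\omega^2$ plane into itself, has poles only at positive $\omega^2$ and has a finite static limit. Every star in our class is therefore lossless. The one qualification is that the poles of a stratified star may accumulate at zero. Bounds that involve the lowest pole are then uninformative, but \eqref{error} still applies.

When comparing results, one should remember that the split into tide and response is a convention at finite frequency. The Love numbers of \cite{ACGG} and of the field-theory calculations are obtained from ours by fractional linear maps whose coefficients depend only on the exterior and on $\omega$ (see \cite{MS}). They are determined by \eqref{main}, but we do not claim that they are themselves pure mode sums. For the same reason, $\omega_\alpha$ is not exactly the real part of a quasinormal-mode frequency, which must be found from \eqref{qnm}. The stability result, the quasinormal modes and the scattering amplitude do not depend on this convention.

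Several problems remain. We have not evaluated $\omega_\alpha$ and $\tilde Q_\alpha$ for a realistic equation of state, although this only requires a change of boundary condition in an existing mode code. Our proof does not cover rotation, an elastic crust, superfluidity or dissipation. Finally, a waveform model will need $B_\mathrm{ext}$ to be expressed in terms of the orbital motion.

\appendix

\section{Deriving the algebraic identities}
\label{app:algebra}

We derive \eqref{squares} in two steps, using only the definitions \eqref{A} and \eqref{B} and the background relations. Let $S_0=\Lambda\xi/\tL$. We will need the relation
\begin{equation}
\Lambda\mu+4nw=\tL(\Lambda-2n),
\label{aux}
\end{equation}
which follows from \eqref{defs}.

The first step is to show that, with $b=xw\Lambda/\tL$,
\begin{equation}
v=\gamma\Theta^2-2xw\Theta S_0+xsS_0^2+\frac n{2f}\left[LU^2+(2fx-\tL)Z^2\right]+\cD(b\xi^2).
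\label{step1}
\end{equation}
From \eqref{B} and the definition of $Z$ we have
\begin{gather}
2xw\Theta S_0=b\,r(\xi^2)'+2b\left(2-x+\frac{Lw}{f\Lambda}\right)\xi^2-2Lxw\,\xi\eta-\frac{4nxw}\tL\Psi\xi,\\
\frac n{2f}\left[(2fx-\tL)(\Psi^2-Z^2)+4w\Psi\xi\right]=\frac{4nxw}\tL\Psi\xi+\left(\frac{2nw^2}{f\tL}-\frac{4nxw^2}{\tL^2}\right)\xi^2 .
\end{gather}
When we compare \eqref{V} and \eqref{step1}, the terms in $\xi\eta$, $\Psi\xi$ and $(\xi^2)'$ cancel. What is left is the condition
\begin{equation}
\cD b=2b\left[2-x+\frac wf+\frac{2(1-x)w}\Lambda\right]+\frac{2nw^2}{f\tL}-\kappa w-\frac{4nxw^2}{\tL^2}-\frac{xs\Lambda^2}{\tL^2}.
\label{need1}
\end{equation}
On the other hand, logarithmic differentiation using \eqref{tov} gives
\begin{equation}
\cD b=b\left[3(1-x)+\frac{2w}f-\frac\mu{2fx}+\frac{2(3-x)w}\Lambda\right]-\frac{4nxw^2}{\tL^2}-\frac{xs\Lambda^2}{\tL^2}.
\end{equation}
The difference between this expression and the right-hand side of \eqref{need1} is
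\begin{equation}
w\left[\kappa-x(1+x)-\frac{\Lambda\mu+4nw}{2f\tL}\right],
\end{equation}
which vanishes by \eqref{aux} and the definition of $\kappa$. This proves \eqref{step1}.

For the second step we need $Z'$. Equations \eqref{A}, \eqref{B} and \eqref{aux} give
\begin{equation}
\tL r\Psi'-2wr\xi'=\frac{L\tL}{2f}(U-Z)+\mu\Psi-2w\Theta+2(2-x)w\xi ,
\end{equation}
while \eqref{tov} gives $\tL\,r(w/\tL)'=(2-x)w+(w\mu-s\Lambda)/\tL$. Hence
\begin{equation}
rZ'=\frac L{2f}(U-Z)+\frac\mu\tL Z+\frac2\tL\left(sS_0-w\Theta\right).
\label{Zeq}
\end{equation}
We now subtract \eqref{step1} from \eqref{squares}, using $S=S_0-2nqZ/(x\tL)$ and evaluating $\cD(nqZ^2)$ with \eqref{Zeq}. The terms in $\Theta Z$, $S_0Z$ and $UZ$ cancel. The remainder is $nZ^2$ multiplied by
\begin{equation}
\cD q+\frac{4nsq^2}{x\tL^2}+\frac{2\mu q}\tL+\frac L{2f}(q^2-2q)+2q^2+\frac\tL{2f}-x .
\label{need2}
\end{equation}
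Write $1/q=1+u$ with $u=\mu/(x\tL)$, so that $2n/\tL=1-xu$. From \eqref{tov},
\begin{equation}
ru'=\frac{4ns}{x\tL^2}-\left(3-2x+\frac wf\right)u+\left(x+\frac\tL{2f}\right)u^2 .
\end{equation}
After division by $q^2$, the expression \eqref{need2} becomes
\begin{multline}
\frac{4ns}{x\tL^2}-ru'+\left(\frac wf-1+2xu\right)(1+u)-\frac L{2f}(1+2u)+2+\left(\frac\tL{2f}-x\right)(1+u)^2\\
=(1+2u)\left(1-x+\frac{\Lambda-L}{2f}\right).
\end{multline}
This vanishes by \eqref{Lam}, which completes the proof of \eqref{squares}.

We turn to the static tide. For $\omega=0$ and $P=0$, Eqs.~\eqref{E3} and \eqref{E2} are the last two relations in \eqref{eqtide}. With these, \eqref{A} and \eqref{E1} form a closed linear system for $\Psi$ and $U$. We must check that its solutions satisfy \eqref{B} with $\Theta=0$. Multiplying \eqref{B} by $x\Lambda$ and using $x\Lambda\xi=2nU$, we get
\begin{equation}
x\Lambda\Theta=2nrU'+\left[x(2-x)\Lambda+\frac{Lxw}f-r(x\Lambda)'\right]\xi-Lx\tL\eta-2nx\Psi .
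\end{equation}
When we substitute \eqref{E1} for $U'$ and \eqref{eqtide} for $\eta$, the terms in $\Psi$ cancel. The coefficient of $\xi$ is
\begin{equation}
2nx+x(2-x)\Lambda+\frac wf(2n+2Lx-x\Lambda)-\kappa\tL-r(x\Lambda)'=x(1+x)\tL+\frac{\Lambda\mu+4nw}{2f}-\kappa\tL=0,
\end{equation}
by \eqref{tov}, \eqref{Lam} and \eqref{aux}. Thus all of \eqref{dJ}--\eqref{aF} hold.

Equation \eqref{aV} now gives $W=-F/x$, and eliminating $J$ between \eqref{dU} and \eqref{aF} gives the second of \eqref{static}. Eliminating $J$ between \eqref{dU} and \eqref{dP} gives
\begin{equation}
LxV=\left(\kappa-\frac wf\right)W+xF-(1-2x)U+rU' .
\end{equation}
We insert this into \eqref{dW} and use $rx'=x(3-x)+(1+x)w/f-\kappa$. The result is the first of \eqref{static}. The same algebra applies in vacuum, where $\xi$ and $\eta$ are merely auxiliary functions. Finally, the map \eqref{Fnew} from $(\Psi,U)$ to $(F,U)$ is invertible and has continuous coefficients. Both solution spaces are two-dimensional, so every solution of \eqref{static} arises in this way.

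\section{Establishing completeness}
\label{app:operator}

We use two standard results. First, a densely defined, closed Hermitian form that is bounded below is the form of a unique self-adjoint operator \cite{RS}. Second, a real number $z$ lies in the essential spectrum of a self-adjoint operator $\mathsf A$ if and only if there are unit vectors $y_k$ that tend weakly to zero with $(\mathsf A-z)y_k\to0$ \cite{Teschl}. The rest of the spectrum consists of isolated eigenvalues of finite multiplicity. In what follows, $C$ denotes a positive constant that may change from line to line.

\subsection{The operator}

The Hilbert space consists of all $y$ on $(0,R)$ with finite $\cT_R[y]$. The finite-energy space $\cE$ consists of those $y$ for which $\Psi$ and $\xi$ are locally absolutely continuous and
\begin{equation}
\|y\|_\cE^2=\cT_R[y]+\int_0^R\left(|\Psi'|^2+\frac{|\Psi|^2}{r^2}+\frac{\gamma|\Theta|^2}{r^2}\right)dr<\infty .
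\end{equation}
This space is dense. It is also complete, since \eqref{B} controls $\xi'$ on compact subintervals. For $y\in\cE$ we have $\Psi(0)=0$. Hence $|\Psi|^2/r\le\int_0^r|\Psi'|^2dr\to0$ at the centre, and $|\Psi(R)|^2\le C\|y\|_\cE\cT_R[y]^{1/2}$.

The functions $w$, $x$, $\kappa$, $1-f$ and $\Lambda-2n$ are all bounded by $Cr^2$. Equation \eqref{A} therefore gives
\begin{equation}
U=\Psi+\frac{2f}Lr\Psi'+\mathcal O(r^2)\Psi+\mathcal O(w)\xi+\mathcal O(w)\eta .
\end{equation}
We insert this into \eqref{V}, integrate the term in $\Psi\Psi'/r$ by parts and use $w/r\le C\sqrt w$. The result is
\begin{equation}
\cV_R[y]=\int_0^R\frac N{\sqrt f}\left(\frac{2nf}L|\Psi'|^2+\frac{2n}{r^2}|\Psi|^2+\frac\gamma{r^2}|\Theta|^2\right)dr+\mathcal O\!\left(\|y\|_\cE\,\cT_R[y]^{1/2}\right).
\end{equation}
For large enough $C$, the form $\cV_R+C\cT_R$ is thus equivalent to $\|y\|^2_\cE$. It follows that $\cV_R$ is closed and bounded below, and that it defines a self-adjoint operator $\mathsf A_R$. Outside the star only $\Psi$ is present and all coefficients are bounded. The same estimate therefore applies to $\cV$ on $(0,\infty)$, and defines the operator $\mathsf A$ of Sec.~\ref{sec:stab}.

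\subsection{The end points}

Near the centre, $w$ and $\gamma$ are comparable to $r^2$. For $y\in\cE$, Eq.~\eqref{B} then shows that $(r^2\xi)'$ is square integrable. The limit of $r^2\xi$ must vanish because $\int r^2|\xi|^2dr$ is finite, and so $r^3|\xi|^2\to0$. Since $\cB/r\le C(r^3|\xi|^2+|\Psi|^2/r)$, we have $\cB/r\to0$, as required in Sec.~\ref{sec:stab}.

Near the surface, hydrostatic equilibrium and the monotonicity of $\varepsilon+p$ give
\begin{equation}
C^{-1}p\le\int_r^Rw\,dr\le Cp,\qquad p\le C(R-r)w .
\label{pw}
\end{equation}
We also have $p\le C\gamma$, so \eqref{B} implies
\begin{equation}
\int_{R/2}^Rp|\xi'|^2dr\le C\|y\|_\cE^2 .
\label{xiprime}
\end{equation}
Because $p$ decreases outwards, the Cauchy-Schwarz inequality then shows that $p|\xi|^2$ is bounded near $R$. If $y\in\cE$ satisfies \eqref{E2}, then $(NP/r^3)'=wh$ with $\int_{R/2}^Rw|h|^2dr$ finite. When $P(R)=0$, it follows that
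\begin{equation}
|P(r)|^2\le Cp(r)\int_r^Rw|h|^2dr .
\label{Pbound}
\end{equation}

We can now justify \eqref{weak}. A regular solution has $\Psi,U=\mathcal O(r^{l+1})$, $\xi,\eta=\mathcal O(r^{l-1})$ and $P=\mathcal O(r^{l+3})$ at the centre \cite{DL}. At the surface, \eqref{E2} gives $P=\mathcal O(p)$. The solution therefore belongs to $\cE$. For any $y_1\in\cE$, the boundary term from \eqref{green} vanishes at the centre, and $\xi_1^*P\to0$ at the surface by \eqref{Pbound}. This gives \eqref{weak}.

Conversely, suppose that $y\in\cE$ satisfies \eqref{weak}. Test functions of compact support show that $U$ and $P$ are continuous, including at interfaces, and that \eqref{E1}--\eqref{E3} hold. Test functions that do not vanish at $R$ then give $P(R)=0$ and identify $B$ with the amplitude in \eqref{match}.

\subsection{The spectrum}

Suppose that a real $\omega^2\ne0$ lies in the essential spectrum of $\mathsf A_R$. Take unit vectors $y_k$ that tend weakly to zero, with $g_k=(\mathsf A_R-\omega^2)y_k\to0$. They are bounded in $\cE$, so they also tend weakly to zero there. They satisfy $P(R)=0$, and they obey \eqref{E1}--\eqref{E3} with $\omega^2y$ replaced by $\omega^2y+g$. We will show that $\cT_R[y_k]\to0$, which is a contradiction. We drop the index $k$ and consider three regions.

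\emph{Compact subintervals of $(0,R)$.} Here the equations bound $\Psi$, $U$, $\xi$, $P$ and their first derivatives in $L^2$. By the Arzel\`a-Ascoli theorem these four functions tend to zero uniformly. Since $\omega\neq0$, Eq.~\eqref{E3} then shows that $\eta\to0$ in $L^2$.

\emph{The centre.} Let $X=(\xi,P/r^4,\psi,\upsilon)$, with $\psi=\Psi/r^2$ and $\upsilon=U/r^2$. Equation \eqref{E3} gives $|\eta|\le C(|X|+|g|)$. After $\eta$ has been eliminated, the equations take the form
\begin{equation}
rX'=\left[\mathsf M+o(1)\right]X+G,\qquad|G|\le C|g|,
\end{equation}
as $r\to0$, with $\mathsf M$ a constant matrix. To find its eigenvalues we set $g=0$, keep the leading coefficients and trade $P$ for $\eta$. Using $\kappa-x-w=o(r^2)$, we get
\begin{equation}
r\xi'=-2\xi+L\eta,\qquad r\eta'=\xi-\eta,\qquad r\psi'=-2\psi+\frac L2(\upsilon-\psi)+\ldots,\qquad r\upsilon'=n(\upsilon-\psi)+\ldots,
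\end{equation}
where the dots stand for multiples of $\xi$ and $\eta$. Both diagonal blocks have trace $-3$ and determinant $2-L$. The eigenvalues are therefore $l-1$ and $-l-2$, each occurring twice.

We now use variation of constants on $(0,\delta)$, treating the $o(1)$ term as part of the source. The components belonging to $l-1$ are integrated inwards from $\delta$. Those belonging to $-l-2$ are integrated outwards from the centre. They have no homogeneous term, because $y\in\cE$ implies that $\int_0^\delta r^4|X|^2dr$ is finite. With respect to $dr'/r'$, the two kernels are $(r/r')^{l-1}$ for $r'>r$ and $(r'/r)^{l+2}$ for $r'<r$, up to possible factors of $\ln(r/r')$. By Young's inequality in the variable $\ln r$, they define bounded operators on both $L^2(r^4dr)$ and $L^2(r^2dr)$, uniformly in $\delta$. For small $\delta$ the $o(1)$ term gives a contraction in both spaces. The unique solution in the first space then lies in the second, and
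\begin{equation}
\int_0^\delta r^2|X|^2dr\le C\left(|X(\delta)|^2+\cT_R[g]\right)\to0 .
\end{equation}
Hence the contribution of $(0,\delta)$ to $\cT_R[y]$ tends to zero.

\emph{The surface.} On $(R-\delta,R)$ the function $\Psi$ is uniformly bounded, and by \eqref{E1} so is $U$. From \eqref{Pbound} and \eqref{pw} we have $|P|^2/w\le C\delta$. The Cauchy-Schwarz inequality, together with \eqref{pw} and \eqref{xiprime}, gives
\begin{equation}
\int_{R-\delta}^Rw\,|\xi(r)-\xi(R-\delta)|^2dr\le\delta\int_{R-\delta}^R|\xi'(r)|^2\left(\int_r^Rw\,dr'\right)dr\le C\delta .
\end{equation}
We already know that $\xi(R-\delta)\to0$. Equation \eqref{E3} bounds $\int w|\eta|^2dr$ in terms of the quantities just estimated and $\cT_R[g]$. In the limit $k\to\infty$, the contribution of $(R-\delta,R)$ to $\cT_R[y]$ is therefore at most $C\delta$, with $C$ independent of $\delta$.

Since this last $\delta$ is arbitrary, $\cT_R[y_k]\to0$, and the essential spectrum contains at most the origin. The spectrum of $\mathsf A_R$ is then countable, so by the spectral theorem its eigenfunctions form an orthogonal basis of the Hilbert space. They are also orthogonal and complete with respect to $\cV_R+C\cT_R$, which means that mode expansions converge in $\cE$.

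\begin{thebibliography}{99}

\bibitem{GW170817} B.~P. Abbott \emph{et al.}, Phys. Rev. Lett. \textbf{119}, 161101 (2017).
\bibitem{Lai} D.~Lai, Mon. Not. R. Astron. Soc. \textbf{270}, 611 (1994).
\bibitem{KS} K.~D. Kokkotas and G.~Sch\"afer, Mon. Not. R. Astron. Soc. \textbf{275}, 301 (1995).
\bibitem{AP} N.~Andersson and P.~Pnigouras, Phys. Rev. D \textbf{101}, 083001 (2020).
\bibitem{PP} T.~Pitre and E.~Poisson, Phys. Rev. D \textbf{109}, 064004 (2024).
\bibitem{ACGG} N.~Andersson, A.~R. Counsell, F.~Gittins and S.~Ghosh, \emph{The tidal response of a relativistic star}, arXiv:2511.05139.
\bibitem{LMI} L.~Lindblom, G.~Mendell and J.~R. Ipser, Phys. Rev. D \textbf{56}, 2118 (1997).
\bibitem{Hegade1} A.~Hegade K.~R., K.~J. Kwon, T.~Venumadhav, H.~Yu and N.~Yunes, \emph{Relativistic and dynamical Love}, arXiv:2507.10693.
\bibitem{Hegade2} A.~Hegade K.~R., K.~J. Kwon, T.~Venumadhav, H.~Yu and N.~Yunes, \emph{Relativistic mode sums for neutron-star tidal response}, arXiv:2605.08569.
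\bibitem{CDS} S.~Chakrabarti, T.~Delsate and J.~Steinhoff, \emph{New perspectives on neutron star and black hole spectroscopy and dynamic tides}, arXiv:1304.2228.
\bibitem{MR} I.~Mart\'inez-Rodr\'iguez, \emph{Neutron stars as perfect fluids: Extracting the linearized response function}, arXiv:2602.07115.
\bibitem{SGA} M.~V.~S. Saketh, S.~Ghosh and N.~Andersson, \emph{Dynamical tidal response of neutron stars via scattering amplitudes}, arXiv:2606.14405.
\bibitem{Apostolidis} T.~Apostolidis, V.~De~Luca, L.~Gualtieri, T.~Katagiri, P.~Pani and L.~Santoni, \emph{Dynamical tidal response of neutron stars: From effective field theory to gravitational waveforms}, arXiv:2606.19446.
\bibitem{Saketh} M.~V.~S. Saketh, R.~Patil, G.~Martin, N.~Andersson, S.~Ghosh and J.~Steinhoff, \emph{Renormalized dynamical tidal response of neutron stars in binary dynamics}, arXiv:2611.14077.
\bibitem{GS} Y.~Gao and J.~Steinhoff, \emph{Relativistic tidal response and mode excitation in neutron-star binaries}, arXiv:2611.14243.
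\bibitem{Miao} Z.~Miao, J.~Su, N.~Khera and H.~Yang, \emph{Tidal excitation of relativistic stars}, arXiv:2610.18475.
\bibitem{MS} D.~McLoughlin and M.~P. Solon, \emph{Bounds on Love numbers and quasinormal modes from the surface impedance}, arXiv:2611.33285.
\bibitem{Lebovitz} N.~R. Lebovitz, Astrophys. J. \textbf{142}, 229 (1965).
\bibitem{LWZ} Z.~Lin, Y.~Wang and H.~Zhu, \emph{Stability of non-isentropic gaseous stars}, arXiv:2609.14250.
\bibitem{DI} S.~L. Detweiler and J.~R. Ipser, Astrophys. J. \textbf{185}, 685 (1973).
\bibitem{PSW} K.~Prabhu, J.~S. Schiffrin and R.~M. Wald, \emph{A variational principle for the axisymmetric stability of rotating relativistic stars}, arXiv:1606.00859.
\bibitem{Moncrief} V.~Moncrief, Ann. Phys. (N.Y.) \textbf{88}, 343 (1974).
\bibitem{KR} K.~D. Kokkotas and J.~Ruoff, \emph{Instabilities of relativistic stars}, arXiv:gr-qc/0212105.
\bibitem{Lam} K.~M. Lam, \emph{Nonradial linear stability of liquid Lane-Emden stars}, arXiv:2603.03548.
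\bibitem{WE} E.~P. Wigner and L.~Eisenbud, Phys. Rev. \textbf{72}, 29 (1947).
\bibitem{TC} K.~S. Thorne and A.~Campolattaro, Astrophys. J. \textbf{149}, 591 (1967).
\bibitem{DL} S.~Detweiler and L.~Lindblom, Astrophys. J. \textbf{292}, 12 (1985).
\bibitem{Zerilli} F.~J. Zerilli, Phys. Rev. Lett. \textbf{24}, 737 (1970).
\bibitem{Hartle} J.~B. Hartle, Astrophys. J. \textbf{150}, 1005 (1967).
\bibitem{Hinderer} T.~Hinderer, Astrophys. J. \textbf{677}, 1216 (2008).
\bibitem{RS} M.~Reed and B.~Simon, \emph{Methods of Modern Mathematical Physics I: Functional Analysis} (Academic Press, 1980), Theorem VIII.15.
\bibitem{Teschl} G.~Teschl, \emph{Mathematical Methods in Quantum Mechanics}, 2nd ed. (American Mathematical Society, 2014), Sec.~6.4.

\end{thebibliography}

\end{document}
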